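\documentclass[11pt,a4paper]{article}
\usepackage[margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\dvg}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tv}{\,|\nabla\chi|}
\newcommand{\scA}{\mathscr{A}}
\newcommand{\scE}{\mathscr{E}}
\newcommand{\intT}{\int_0^{T'}\!\!\int_\Omega}

\begin{document}
\title{A short proof of the diffuse-interface approximation and weak-strong
uniqueness of anisotropic mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Laux, Stinson, and Ullrich showed that solutions of the anisotropic
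Allen--Cahn equation converge, if their energies do, to a distributional
solution of anisotropic mean curvature flow, and that distributional solutions
satisfy weak-strong uniqueness. We give a short, self-contained proof of both
statements. For the first, all nonlinear limits are read off from a single
measure. For the second, we transport a defining function along the strong
solution, which reduces the stability estimate to one Taylor expansion. Both
arguments need less regularity of the anisotropies than the original ones.
\end{abstract}

\tableofcontents

\section{Introduction}

In a crystalline material, the energy of an interface and the speed at which it
responds to a driving force both depend on its orientation. The simplest
evolution law that reflects this is anisotropic mean curvature flow. Given a
surface tension $\sigma$ and a mobility $\mu$, a family of sets with boundaries
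$\Gamma(t)$, outer unit normal $\nu$, and normal velocity $V$ moves by this flow
if
\begin{equation}\label{flow}
V=-\mu(\nu)H_\sigma,\qquad H_\sigma:=\dvg_{\Gamma(t)}D\sigma(\nu).
\end{equation}
We work on the torus $\Omega=\R^d/\mathbb{Z}^d$, $d\ge2$. Formally,
\eqref{flow} is the gradient flow, in the $L^2$-metric on the interface with
weight $c_0/\mu(\nu)$, of the surface energy
\[
E[\chi]:=c_0\int_\Omega\sigma(\nu)\tv,\qquad \chi\in BV(\Omega;\{0,1\}),
\qquad \nabla\chi=-\nu\tv .
\]

The phase-field counterpart of \eqref{flow} is the anisotropic Allen--Cahn
equation
\begin{equation}\label{ac}
2g(-\nabla u_\eps)\,\partial_tu_\eps
=-\dvg\big(Df(-\nabla u_\eps)\big)-\frac1{\eps^2}W'(u_\eps),
\qquad f:=\sigma^2,\quad g:=\frac{\sigma+1}{\mu+1},
\end{equation}
where $W$ is a double-well potential with wells at $0$ and $1$. It dissipates
the energy
\[
E_\eps[u]:=\frac12\int_\Omega\Big(\eps f(-\nabla u)+\frac1\eps W(u)\Big)dx,
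\]
and the constant linking the two energies is $c_0:=\int_0^1\sqrt{W(r)}\,dr$.

Sharp-interface limits of anisotropic phase-field equations were first obtained
by comparison arguments; see Elliott and Sch\"atzle \cite{ES} and Alfaro et al.\
\cite{AGHMS}. The distributional approach, together with the hypothesis that the
time-integrated energies converge, goes back to Luckhaus and Sturzenhecker
\cite{LuSt}. Laux and Simon \cite{LaSi} applied it to the isotropic Allen--Cahn
equation, and Laux \cite{Kyoto} sketched the anisotropic case. For a recent
construction of distributional solutions by elliptic regularization, see
\cite{ADMS}. Weak-strong uniqueness for the isotropic flow was proved by
Fischer, Hensel, Laux, and Simon \cite{FHLS} with a relative entropy related to
that of Jerrard and Smets \cite{JS}; see also \cite{Notes,HL,GMS}.

This paper gives a new proof of the following theorem of Laux, Stinson, and
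Ullrich \cite[Theorem 1.1]{LSU}. The precise statements are Theorems
\ref{thm:conv} and \ref{thm:wsu}, which contain Theorems 4.1 and 5.2 of
\cite{LSU}.

\begin{thm}\label{thm:main}
Let $(\sigma,\mu)$ be admissible in the sense of Definition \ref{def:aniso}.
\begin{itemize}
\item Uniformly bounded weak solutions of \eqref{ac} with well-prepared initial
data converge along a subsequence to a characteristic function $\chi$. If the
time-integrated energies converge too, then $\chi$ is a distributional solution
of \eqref{flow}.
\item Let $\sigma\in C^3(\R^d\setminus\{0\})$ and let $\mu$ be Lipschitz. A
distributional solution and a strong solution of \eqref{flow} with the same
initial set agree for as long as both exist.
\end{itemize}
\end{thm}

In \cite{LSU}, the first part is proved for $\sigma\in C^2$ and Lipschitz $\mu$,
and the second for smooth $\sigma$ and $\mu$. Our first part needs only
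$\sigma\in C^1$ and continuous $\mu$.

The convergence proof in \cite{LSU} establishes $H^2$-regularity of $u_\eps$ and
equipartition of energy. It then approximates the normal by continuous fields
and estimates the resulting errors by a tilt excess, separately for the
curvature, the velocity, and the dissipation. We instead record the joint
concentration of $\sqrt{W(u_\eps)/\eps}$, $\sqrt\eps\,\nabla u_\eps$, and
$\sqrt\eps\,\partial_tu_\eps$ in one measure. Energy convergence forces this
measure onto the equality set of one convexity inequality, after which each
limit is computed by substitution. An inner variation replaces the regularity
theory.

Lifting a sequence to a measure on a sphere bundle and exploiting strict
convexity is the mechanism behind Reshetnyak's continuity theorem
\cite{Re}, \cite[Theorem 2.39]{AFP}. That theorem was applied to the stress
tensor by Luckhaus and Modica \cite{LM} and, with anisotropy, by Cicalese,
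Nagase, and Pisante \cite{CNP} and by Elbar and Poiatti \cite{EP}; see also
\cite{GK}. Our measure is a concentration measure in the sense of DiPerna and
Majda \cite{DM}, and our construction of the velocity is in the spirit of
\cite{Hu,MR}. What we gain by lifting all three quantities at once is that
neither the continuity theorem nor a separate equipartition argument is needed.

For uniqueness we keep the relative entropy method of \cite{FHLS,LSU}. In
\cite{LSU} it rests on three auxiliary fields subject to eight conditions, among
them three approximate transport equations, and on a second error functional in
the bulk. We build the calibration from a defining function that is transported
\emph{exactly} by the diffeomorphisms in the definition of a strong solution.
The transport error then becomes a Taylor remainder of $D\sigma$. The bulk
functional is replaced by the observation that a continuous function of time
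with values in $\{0,1\}$ is constant.

Section \ref{sec:prelim} introduces the anisotropies and distributional
solutions, and Section \ref{sec:ac} derives the one identity we need for
\eqref{ac}. Sections \ref{sec:conv} and \ref{sec:wsu} prove the two parts of
Theorem \ref{thm:main}. No result of \cite{LSU} is used.

\subsection*{Notation}

We fix $T\in(0,\infty)$ and set $Q:=\Omega\times[0,T]$. Sobolev and $BV$ spaces
on $Q$ refer to $\Omega\times(0,T)$, and we omit $dx\,dt$ from Lebesgue
integrals. Spatial derivatives are denoted by $\nabla$, with
$(\nabla B)_{ij}=\partial_jB_i$, and derivatives of $\sigma$ and $f$ by $D$. We
write $(p\otimes q)_{ij}=p_iq_j$ and $M:N=\sum_{i,j}M_{ij}N_{ij}$. For
$\chi\in L^\infty(0,T;BV(\Omega))$, the symbol $|\nabla\chi|$ denotes the measure
$|\nabla\chi(t)|\,dt$ on $Q$. We fix a Borel map $\nu:Q\to S^{d-1}$, defined at
every point, with $\nabla\chi=-\nu\tv$. The constants $c,C>0$ may change from
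line to line and never depend on $\eps$.

\section{Anisotropies and distributional solutions}\label{sec:prelim}

\subsection{Admissible anisotropies}

\begin{dfn}\label{def:aniso}
A pair of continuous functions $\sigma,\mu:\R^d\to[0,\infty)$ is admissible if
both are positively $1$-homogeneous and positive away from the origin,
$\sigma\in C^1(\R^d\setminus\{0\})$, and $f=\sigma^2$ is strongly convex, that
is, $f-c|\cdot|^2$ is convex for some $c>0$.
\end{dfn}

From now on $(\sigma,\mu)$ is admissible. Neither function has to be even. By
homogeneity, $f\in C^1(\R^d)$ with $Df(0)=0$, the map $D\sigma$ is
$0$-homogeneous, and $D\sigma(p)\cdot p=\sigma(p)$. If $\sigma$ is twice
differentiable at $p$, then $D^2\sigma(p)p=0$. We use strong convexity only
through the next lemma, whose second inequality is a version of one due to Dziuk
\cite{Dz}.

\begin{lem}\label{lem:convex}
For all $n\in S^{d-1}$ and $a\ge0$,
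\begin{align}
f(p)+a^2-2a\,D\sigma(n)\cdot p&\ge c\,\Big|p-\frac{a\,n}{\sigma(n)}\Big|^2
&&\text{for }p\in\R^d,\label{convex1}\\
\sigma(p)-D\sigma(n)\cdot p&\ge c\,|p-n|^2&&\text{for }p\in S^{d-1}.
\label{convex2}
\end{align}
\end{lem}

\begin{proof}
At $q:=an/\sigma(n)$ we have $f(q)=a^2$, $Df(q)=2aD\sigma(n)$, and
$Df(q)\cdot q=2a^2$. Hence \eqref{convex1} is the inequality
$f(p)-f(q)-Df(q)\cdot(p-q)\ge c|p-q|^2$. For \eqref{convex2}, take $a=\sigma(p)$
in \eqref{convex1} and note that, for unit vectors $p,n$ and $\tau\ge0$,
$|p-n|\le|p-\tau n|+|\tau-1|\le2|p-\tau n|$.
\end{proof}

In particular, $\sigma(p)=\max_{n}D\sigma(n)\cdot p$ is convex. The standard
lower semicontinuity theorem for convex $1$-homogeneous functionals of measures
\cite[Theorem 2.38]{AFP} therefore gives the following. If $w_k$ is bounded in
$W^{1,1}(\Omega)$ and converges in $L^1(\Omega)$ to $c_0\chi$, with $\chi$ a
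characteristic function, then $\chi\in BV(\Omega)$ and
\begin{equation}\label{lsc}
E[\chi]\le\liminf_{k\to\infty}\int_\Omega\sigma(-\nabla w_k).
\end{equation}

\subsection{Distributional solutions to anisotropic mean curvature flow}

We use the solution concept of \cite{Kyoto,LSU}.

\begin{dfn}\label{def:bv}
Let $\chi_0\in BV(\Omega;\{0,1\})$. A function
\begin{equation}\label{class}
\chi\in BV(Q;\{0,1\})\cap C^{0,\frac12}([0,T];L^1(\Omega))\cap
L^\infty(0,T;BV(\Omega))
\end{equation}
is a distributional solution of \eqref{flow} with initial datum $\chi_0$ if
there is $V\in L^2(|\nabla\chi|)$ such that, for all $\zeta\in C^1(Q)$,
$B\in C^1(Q)^d$, and $T'\in[0,T]$,
\begin{gather}
\int_\Omega\zeta(T')\chi(T')-\int_\Omega\zeta(0)\chi_0
=\intT\chi\,\partial_t\zeta+\intT\zeta V\tv,\label{bv1}\\
-\int_Q\frac{V\,B\cdot\nu}{\mu(\nu)}\tv
=\int_Q\nabla B:\big(\sigma(\nu)I_d-\nu\otimes D\sigma(\nu)\big)\tv,\label{bv2}\\
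E[\chi(T')]+c_0\intT\frac{V^2}{\mu(\nu)}\tv\le E[\chi_0].\label{bv3}
\end{gather}
\end{dfn}

\begin{rmk}\label{rmk:cutoff}
For $T'<T$, multiply the test functions by a smooth nonincreasing function of
time that equals $1$ on $[0,T']$ and $0$ on $[T'+1/k,T]$, and let $k\to\infty$.
Since $\chi\in C([0,T];L^1(\Omega))$, this shows that \eqref{bv1} for $T'=T$
implies \eqref{bv1} for every $T'$. It also shows that \eqref{bv2} remains true
with $\Omega\times(0,T')$ in place of $Q$.
\end{rmk}

\section{The anisotropic Allen--Cahn equation}\label{sec:ac}

We assume only that $W\in C^1(\R)$ is nonnegative and vanishes exactly at $0$
and $1$. Note that $c\le g\le C$.

\begin{dfn}\label{def:ac}
A function $u_\eps\in H^1(Q)\cap L^\infty(Q)$ is a weak solution of \eqref{ac}
with initial datum $u_{\eps,0}\in H^1(\Omega)$ if $u_\eps(0)=u_{\eps,0}$ and,
for all $\varphi\in C^1(Q)$ and $T'\in[0,T]$,
\begin{gather}
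\int_Qg(-\nabla u_\eps)\,\partial_tu_\eps\,\varphi
=\frac12\int_Q\Big(Df(-\nabla u_\eps)\cdot\nabla\varphi
-\frac1{\eps^2}W'(u_\eps)\varphi\Big),\label{ac1}\\
E_\eps[u_\eps(T')]+\intT\eps\,g(-\nabla u_\eps)(\partial_tu_\eps)^2
\le E_\eps[u_{\eps,0}].\label{ac2}
\end{gather}
Here $E_\eps:=\infty$ outside $H^1(\Omega)$.
\end{dfn}

The definition in \cite{LSU} asks for equality in \eqref{ac2}, so it is covered
by this one. Throughout, we work with the variables
\[
a_\eps:=\sqrt{W(u_\eps)/\eps},\qquad p_\eps:=-\sqrt\eps\,\nabla u_\eps,\qquad
v_\eps:=\sqrt\eps\,\partial_tu_\eps,\qquad g_\eps:=g(-\nabla u_\eps).
\]
The energy density is then $\frac12(f(p_\eps)+a_\eps^2)$, and the dissipation
density is $g_\eps v_\eps^2$.

The next identity is what one formally obtains by testing \eqref{ac} with
$\eps B\cdot\nabla u_\eps$. Convexity lets us derive it by a classical inner
variation, without second derivatives of $u_\eps$.

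\begin{lem}\label{lem:stress}
For every weak solution $u_\eps$ and every $B\in C^1(Q)^d$,
\begin{equation}\label{stress}
-\int_Qg_\eps v_\eps\,B\cdot p_\eps
=\frac12\int_Q\nabla B:\Big(\big(f(p_\eps)+a_\eps^2\big)I_d
-p_\eps\otimes Df(p_\eps)\Big).
\end{equation}
\end{lem}

\begin{proof}
Put $h:=\eps g_\eps\partial_tu_\eps+W'(u_\eps)/(2\eps)\in L^2(Q)$. By density,
\eqref{ac1} holds for all $\varphi\in H^1(Q)$. It says that $u_\eps$ is a
critical point, and hence a minimizer, of the convex functional
\[
J[u]:=\frac\eps2\int_Qf(-\nabla u)+\int_Qh\,u,\qquad u\in H^1(Q).
\]
For small $|\tau|$, the map $\Psi_\tau(x,t):=(x+\tau B(x,t),t)$ is a
$C^1$-diffeomorphism of $Q$. Changing variables in the first integral gives
\[
J[u_\eps\circ\Psi_\tau]=\frac12\int_Q\frac{f(N_\tau^Tp_\eps)}{\det N_\tau}
+\int_Qh\,(u_\eps\circ\Psi_\tau),\qquad
N_\tau:=I_d+\tau(\nabla B)\circ\Psi_\tau^{-1}.
\]
Here $N_\tau=I_d+\tau\nabla B+o(\tau)$ uniformly on $Q$. Moreover,
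$(u_\eps\circ\Psi_\tau-u_\eps)/\tau\to B\cdot\nabla u_\eps$ in $L^2(Q)$: this is
clear for smooth functions, and the difference quotient is bounded from $H^1(Q)$
to $L^2(Q)$ uniformly in $\tau$. Since $f$ is $C^1$ and $2$-homogeneous, we may
differentiate at the minimum point $\tau=0$ and find
\[
0=\frac12\int_Q\nabla B:\big(p_\eps\otimes Df(p_\eps)-f(p_\eps)I_d\big)
+\int_Qh\,B\cdot\nabla u_\eps .
\]
Finally, $h\nabla u_\eps=-g_\eps v_\eps p_\eps+\frac12\nabla(a_\eps^2)$, and an
integration by parts yields \eqref{stress}.
\end{proof}

\section{Convergence to anisotropic mean curvature flow}\label{sec:conv}

This section proves the first part of Theorem \ref{thm:main}.

\begin{thm}\label{thm:conv}
Let $u_\eps$, $\eps\searrow0$, be weak solutions of \eqref{ac} and let
$\chi_0\in BV(\Omega;\{0,1\})$. Assume that
\[
u_{\eps,0}\to\chi_0\ \text{in }L^2(\Omega),\qquad
E_\eps[u_{\eps,0}]\to E[\chi_0],\qquad
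\limsup_{\eps\searrow0}\|u_\eps\|_{L^\infty(Q)}<\infty .
\]
Then a subsequence converges in $C([0,T];L^2(\Omega))$ to a function $\chi$ in
the class \eqref{class}. If, along this subsequence,
\begin{equation}\label{energyconv}
\int_0^TE_\eps[u_\eps(t)]\,dt\longrightarrow\int_0^TE[\chi(t)]\,dt,
\end{equation}
then $\chi$ is a distributional solution of \eqref{flow} with initial datum
$\chi_0$.
\end{thm}

In \cite[Theorem 4.1]{LSU}, the $L^\infty$-hypothesis is split into a bound on
the initial data and a bound of $u_\eps$ in terms of $u_{\eps,0}$. Together
these imply ours.

We may assume that $|u_\eps|\le L$ for a fixed $L$ and, by \eqref{ac2}, that
\begin{equation}\label{bounds}
\sup_{t\in[0,T]}\int_\Omega\big(a_\eps^2+|p_\eps|^2\big)+\int_Qv_\eps^2\le C .
\end{equation}

\subsection{Compactness}

As in Modica's work \cite{Mo}, let $\phi(r):=\int_0^r\sqrt W$ and
$w_\eps:=\phi(u_\eps)$. The chain rule gives
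\begin{equation}\label{products}
-\nabla w_\eps=a_\eps p_\eps,\qquad \partial_tw_\eps=a_\eps v_\eps .
\end{equation}

\begin{lem}\label{lem:compact}
Along a subsequence, $u_\eps\to\chi$ in $C([0,T];L^2(\Omega))$ and
$w_\eps\to c_0\chi$ in $C([0,T];L^1(\Omega))$, where $\chi$ belongs to the class
\eqref{class} and $\chi(0)=\chi_0$. Moreover,
\begin{equation}\label{liminf}
E[\chi(t)]\le\liminf_{\eps\searrow0}E_\eps[u_\eps(t)]\qquad
\text{for all }t\in[0,T].
\end{equation}
\end{lem}

\begin{proof}
By \eqref{bounds}, \eqref{products}, and the Cauchy--Schwarz inequality,
\[
\sup_t\|w_\eps(t)\|_{W^{1,1}(\Omega)}+\|w_\eps\|_{W^{1,1}(Q)}\le C,\qquad
\|w_\eps(t)-w_\eps(t')\|_{L^1(\Omega)}\le C|t-t'|^{1/2}.
\]
The theorems of Rellich and Arzel\`a--Ascoli give a subsequence converging in
$C([0,T];L^1(\Omega))$ to some $w$, which satisfies the same bounds with $BV$ in
place of $W^{1,1}$. The function $\phi$ is strictly increasing, so $\phi^{-1}$
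is uniformly continuous on $\phi([-L,L])$. Hence $u_\eps\to\chi:=\phi^{-1}(w)$
in $C([0,T];L^2(\Omega))$. Since $\int_\Omega W(u_\eps(t))\le C\eps$, the
function $\chi(t)$ takes values in $\{0,1\}$, and so $w=c_0\chi$. Finally,
\eqref{liminf} follows from \eqref{lsc} and
$\sigma(-\nabla w_\eps)=a_\eps\sigma(p_\eps)\le\frac12(f(p_\eps)+a_\eps^2)$.
\end{proof}

\subsection{The concentration measure}

For the rest of this section we assume \eqref{energyconv}. Let
$z_\eps:=(a_\eps,p_\eps,v_\eps)$ and
\[
S:=\{z=(a,p,v)\in\R\times\R^d\times\R:\ |z|=1,\ a\ge0\}.
\]
Push the measure $|z_\eps|^2\,dx\,dt$ forward by the map
$(x,t)\mapsto(x,t,z_\eps/|z_\eps|)$. By \eqref{bounds}, the resulting measures
on the compact space $Q\times S$ have bounded mass. A further subsequence thus
converges weakly-$*$ to a finite nonnegative measure $\lambda$. This means that
\begin{equation}\label{lambda}
\int_QF(x,t,z_\eps)\longrightarrow\int F(x,t,z)\,d\lambda
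\end{equation}
for every continuous $F$ that is positively $2$-homogeneous in $z$. Integrals
against $\lambda$ are always taken over $Q\times S$.

The following lemma expresses both the equipartition of energy and the
convergence of the normals.

\begin{lem}\label{lem:key}
We have
\begin{equation}\label{key}
p=\frac{a\,\nu(x,t)}{\sigma(\nu(x,t))}\qquad
\text{for $\lambda$-a.e.\ }(x,t,a,p,v),
\end{equation}
and, for every bounded Borel function $\zeta$ on $Q$,
\begin{equation}\label{aa}
\int\zeta\,a^2\,d\lambda=c_0\int_Q\zeta\,\sigma(\nu)\tv .
\end{equation}
\end{lem}

\begin{proof}
For $Y\in C^1(Q)^d$, we have
$\int_QY\cdot a_\eps p_\eps=\int_Qw_\eps\dvg Y$ by \eqref{products}. In the
limit,
\begin{equation}\label{ap}
\int Y\cdot a\,p\,d\lambda=c_0\int_Q\chi\dvg Y=c_0\int_QY\cdot\nu\tv .
\end{equation}
The two outer expressions are integrals of $Y$ against finite vector measures on
$Q$. These measures therefore coincide, and the outer expressions agree for
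every bounded Borel field $Y$. Choosing $Y=D\sigma(\nu)$, and then using
\eqref{energyconv} and \eqref{lambda}, we obtain
\[
\int a\,D\sigma(\nu)\cdot p\,d\lambda=c_0\int_Q\sigma(\nu)\tv
=\frac12\int\big(f(p)+a^2\big)\,d\lambda .
\]
So the left-hand side of \eqref{convex1}, with $n=\nu(x,t)$, has
$\lambda$-integral zero. This proves \eqref{key}. Now \eqref{aa} is \eqref{ap}
with $Y=\zeta\sigma(\nu)\nu$.
\end{proof}

\subsection{The normal velocity}

\begin{lem}\label{lem:velocity}
There is $V\in L^2(|\nabla\chi|)$ satisfying \eqref{bv1} such that, for every
bounded Borel function $\zeta$ on $Q$,
\begin{equation}\label{av}
\int\zeta\,a\,v\,d\lambda=c_0\int_Q\zeta V\tv .
\end{equation}
\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality and \eqref{aa}, the left-hand side of
\eqref{av} is bounded in absolute value by $C\|\zeta\|_{L^2(|\nabla\chi|)}$. The
Riesz representation theorem provides $V$. For $\zeta\in C^1(Q)$,
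\eqref{products} gives
\[
\int_\Omega\zeta(T)w_\eps(T)-\int_\Omega\zeta(0)w_\eps(0)
=\int_Qw_\eps\,\partial_t\zeta+\int_Q\zeta\,a_\eps v_\eps .
\]
Letting $\eps\searrow0$ yields \eqref{bv1} for $T'=T$, which suffices by Remark
\ref{rmk:cutoff}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:conv}}

It remains to verify \eqref{bv2} and \eqref{bv3}. Let
$G(p):=\sigma(p)p/\mu(p)$ and $G(0):=0$, so that $G$ is continuous and
positively $1$-homogeneous. For $p\ne0$,
\[
|g(p)p-G(p)|=\frac{|\mu(p)-\sigma(p)|}{\mu(p)}\,\frac{|p|}{\mu(p)+1}\le C,
\qquad\text{hence}\qquad|g_\eps p_\eps-G(p_\eps)|\le C\sqrt\eps .
\]
In view of \eqref{bounds}, we may therefore replace $g_\eps p_\eps$ by
$G(p_\eps)$ in the limits below. By \eqref{key}, we have $\lambda$-a.e.
\[
f(p)=a^2,\qquad Df(p)=2a\,D\sigma(\nu),\qquad G(p)=\frac{a\,\nu}{\mu(\nu)} .
\]
Thus \eqref{lambda}, \eqref{aa}, and \eqref{av} give, for $B\in C^1(Q)^d$,
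\begin{align}
\int_Qg_\eps v_\eps\,B\cdot p_\eps
&\longrightarrow\int\frac{B\cdot\nu}{\mu(\nu)}\,a\,v\,d\lambda
=c_0\int_Q\frac{V\,B\cdot\nu}{\mu(\nu)}\tv,\label{lim1}\\
\int_Qg_\eps(B\cdot p_\eps)^2
&\longrightarrow\int\frac{(B\cdot\nu)^2}{\mu(\nu)\sigma(\nu)}\,a^2\,d\lambda
=c_0\int_Q\frac{(B\cdot\nu)^2}{\mu(\nu)}\tv .\label{lim2}
\end{align}
In the same way, the right-hand side of \eqref{stress} converges to
\[
\int\nabla B:\Big(I_d-\frac{\nu\otimes D\sigma(\nu)}{\sigma(\nu)}\Big)a^2\,d\lambda
=c_0\int_Q\nabla B:\big(\sigma(\nu)I_d-\nu\otimes D\sigma(\nu)\big)\tv .
\]
Together with \eqref{lim1}, this turns \eqref{stress} into \eqref{bv2}.

For \eqref{bv3}, let $B$ be supported in $\Omega\times(0,T')$. From
$v_\eps^2\ge2v_\eps B\cdot p_\eps-(B\cdot p_\eps)^2$, \eqref{lim1}, and
\eqref{lim2} we get
\[
\liminf_{\eps\searrow0}\intT g_\eps v_\eps^2
\ge c_0\intT\frac{2V\,B\cdot\nu-(B\cdot\nu)^2}{\mu(\nu)}\tv .
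\]
Letting $B\to V\nu$ in $L^2(|\nabla\chi|)$ on $\Omega\times(0,T')$, the
right-hand side tends to the dissipation term in \eqref{bv3}. Hence \eqref{bv3}
follows from \eqref{ac2}, \eqref{liminf}, and
$E_\eps[u_{\eps,0}]\to E[\chi_0]$.\qed

\section{Weak-strong uniqueness}\label{sec:wsu}

In this section we assume in addition that $\sigma\in C^3(\R^d\setminus\{0\})$
and that $\mu$ is Lipschitz. The constant $c_0$ cancels from Definition
\ref{def:bv}, so we set $c_0=1$. Constants may now depend on the strong
solution, which is understood as in \cite[Definition 5.1]{LSU}.

\begin{dfn}\label{def:strong}
A family $\{\scA(t)\}_{t\in[0,T]}$ of open subsets of $\Omega$ is a strong
solution of \eqref{flow} if $\scA(0)$ has smooth boundary,
$\scA(t)=\Phi(\scA(0),t)$ for a smooth map $\Phi:Q\to\Omega$ such that each
$\Phi(\cdot,t)$ is a diffeomorphism and $\Phi(\cdot,0)=\mathrm{id}$, and
$\partial\scA(t)$ satisfies \eqref{flow} pointwise.
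\end{dfn}

\begin{thm}\label{thm:wsu}
Let $\{\scA(t)\}_{t\in[0,T]}$ be a strong solution of \eqref{flow}, and let
$\chi$ be a distributional solution with initial datum $\chi_0=\chi_{\scA(0)}$.
Then $\chi(t)=\chi_{\scA(t)}$ almost everywhere in $\Omega$, for every
$t\in[0,T]$.
\end{thm}

\subsection{A transported calibration}

Choose $s_0\in C^\infty(\Omega)$ with $\scA(0)=\{s_0<0\}$,
$\partial\scA(0)=\{s_0=0\}$, and $\nabla s_0\ne0$ on $\{|s_0|\le1\}$. A large
multiple of a smoothly truncated signed distance function will do; if
$\partial\scA(0)$ is empty, take $s_0\equiv\pm2$. Define smooth functions $s$
and $B$ on $Q$ by
\[
s(\Phi(x,t),t):=s_0(x),\qquad B(\Phi(x,t),t):=\partial_t\Phi(x,t).
\]
Writing $D_t:=\partial_t+B\cdot\nabla$ and $M:=(\nabla B)^T$, we have
\begin{equation}\label{transport}
D_ts=0,\qquad\text{and hence}\qquad D_t\nabla s=-M\nabla s .
\end{equation}
The field $n:=\nabla s/|\nabla s|$ is smooth near the compact set
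$K:=\{|s|\le1\}$. On $\{s(\cdot,t)=0\}=\partial\scA(t)$, it is the outer unit
normal, and $B\cdot n$ is the normal velocity. We set
\[
\theta:=(1-s^2)_+^3,\qquad X:=\theta\,D\sigma(n)=\theta\,D\sigma(\nabla s),
\]
with $X:=0$ outside $K$. Then $X\in C^2(Q)^d$.

For $(x,t)\in Q$ and $p\in S^{d-1}$, define
\begin{align*}
e(x,t,p)&:=\sigma(p)-X\cdot p,\\
r(x,t,p)&:=B\cdot p+\mu(p)\dvg X,\\
R(x,t,p)&:=Mp\cdot\big(D\sigma(p)-X\big)+p\cdot D_tX .
\end{align*}
The function $e$ is the density of the relative entropy, and $r$ is the error in
the law of motion. The function $-R$ is the derivative of $e$ along the flow
$\dot x=B$, $\dot p=-Mp$. This flow carries the normal directions of the strong
solution along with it, which explains why $R$ vanishes quadratically wherever
$e$ does.

\begin{lem}\label{lem:calibration}
We have $e\ge c\min\{s^2,1\}$ and $r^2+|R|\le Ce$ on $Q\times S^{d-1}$.
\end{lem}

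\begin{proof}
Outside $K$ we have $e=\sigma(p)\ge c$, while $r$ and $R$ are bounded. So it
suffices to work in $K$. There,
$e=(1-\theta)\sigma(p)+\theta\,(\sigma(p)-D\sigma(n)\cdot p)$. Using
\eqref{convex2}, $1-\theta\ge s^2$, and $|p-n|\le2$, we find
\begin{equation}\label{coercive}
s^2+(1-\theta)+|p-n|^2\le Ce .
\end{equation}

Consider $r$. On $\{s=0\}$ we have $\theta=1$ and $\nabla\theta=0$, so
\[
\dvg X=\dvg D\sigma(n)=H_\sigma+n\cdot D^2\sigma(n)(n\cdot\nabla)n=H_\sigma .
\]
By \eqref{flow}, the function $\rho:=B\cdot n+\mu(n)\dvg X$ thus vanishes on
$\{s=0\}$, and it is Lipschitz near $K$. At fixed time, every point of $K$ is
joined to $\{s=0\}$ within $K$ by an integral curve of $\nabla s/|\nabla s|^2$ of
length at most $C|s|$. Hence $|\rho|\le C|s|$. As $|r-\rho|\le C|p-n|$, the bound
$r^2\le Ce$ follows from \eqref{coercive}.

Now consider $R$. By \eqref{transport} and the $(-1)$-homogeneity of $D^2\sigma$,
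we have $D_tX=-\theta\,D^2\sigma(n)Mn$. Since $D^2\sigma(n)$ is symmetric and
$D^2\sigma(n)n=0$,
\begin{align*}
R&=(1-\theta)\,Mp\cdot D\sigma(p)
+\theta\,M(p-n)\cdot\big(D\sigma(p)-D\sigma(n)\big)\\
&\quad+\theta\,Mn\cdot\big(D\sigma(p)-D\sigma(n)-D^2\sigma(n)(p-n)\big).
\end{align*}
The first term is at most $C(1-\theta)$ in absolute value, and the other two are
at most $C|p-n|^2$. Indeed, this is trivial if $|p-n|\ge1$. Otherwise the
segment from $n$ to $p$ stays outside the ball of radius $1/2$, and Taylor's
theorem applies. We conclude by \eqref{coercive}.
\end{proof}

\subsection{The stability estimate}

Given a distributional solution $\chi$, define the relative entropy
\[
\scE(t):=\int_\Omega e(x,t,\nu)\,|\nabla\chi(t)|
=E[\chi(t)]-\int_\Omega\chi(t)\dvg X(t),
\]
where $\nu$ is the outer normal of $\chi(t)$. It is nonnegative, bounded, and
measurable in $t$.

\begin{lem}\label{lem:gronwall}
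For every distributional solution and every $t\in[0,T]$, we have
$\scE(t)\le\exp(Ct)\,\scE(0)$.
\end{lem}

\begin{proof}
Apply \eqref{bv3}, and \eqref{bv1} with $\zeta=\dvg X\in C^1(Q)$. After an
integration by parts,
\begin{equation}\label{s1}
\scE(T')-\scE(0)\le-\intT\Big(\frac{V^2}{\mu(\nu)}+V\dvg X
+\nu\cdot\partial_tX\Big)\tv .
\end{equation}
By \eqref{bv2} and Remark \ref{rmk:cutoff},
\begin{equation}\label{s2}
0=\intT\Big(\frac{V\,B\cdot\nu}{\mu(\nu)}+\sigma(\nu)\dvg B
-M\nu\cdot D\sigma(\nu)\Big)\tv .
\end{equation}
As in \cite{FHLS,LSU}, we also use that the $C^1$-field with components
$\sum_j\partial_j(B_iX_j-X_iB_j)$ is divergence-free. Its flux through the
boundary of a set of finite perimeter vanishes, that is,
\begin{equation}\label{s3}
0=\intT\Big((B\cdot\nu)\dvg X+M\nu\cdot X-\nu\cdot(B\cdot\nabla)X
-(X\cdot\nu)\dvg B\Big)\tv .
\end{equation}
Adding \eqref{s1}, \eqref{s2}, and \eqref{s3}, with $e$, $r$, $R$ evaluated at
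$p=\nu$, we obtain
\[
\scE(T')-\scE(0)\le\intT\Big(-\frac{(V-B\cdot\nu)(V-B\cdot\nu+r)}{\mu(\nu)}
+e\dvg B-R\Big)\tv .
\]
The first term in the integrand is at most $r^2/(4\mu(\nu))$. By Lemma
\ref{lem:calibration}, the whole integrand is therefore at most $Ce$. Thus
$\scE(T')\le\scE(0)+C\int_0^{T'}\scE(t)\,dt$ for all $T'\in[0,T]$, and
Gr\"onwall's lemma applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:wsu}}

Since $\chi(0)=\chi_{\scA(0)}$, we have $s=0$ and $\nu=n$ on the initial
interface, so $\scE(0)=0$. By Lemma \ref{lem:gronwall}, $\scE(t)=0$ for every
$t$. The lower bound on $e$ in Lemma \ref{lem:calibration} then shows that
$\nabla\chi(t)$ vanishes outside $\partial\scA(t)$.

Let $U$ be a connected component of $\Omega\setminus\partial\scA(0)$. The set
$U_t:=\Phi(U,t)$ is open, connected, and disjoint from $\partial\scA(t)$. Hence
$\chi(t)$ equals a constant $m(t)\in\{0,1\}$ almost everywhere on $U_t$. Both
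$\chi(t)$ and $\chi_{U_t}$ depend continuously on $t$ in $L^1(\Omega)$, so
$m(t)=|U_t|^{-1}\int_{U_t}\chi(t)$ is continuous, and thus constant. The
function $\chi_{\scA(t)}$ also equals $m(0)$ on $U_t$, because
$\scA(t)=\Phi(\scA(0),t)$. As the sets $U_t$ cover $\Omega$ up to the null set
$\partial\scA(t)$, we conclude that $\chi(t)=\chi_{\scA(t)}$ almost
everywhere.\qed

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

\bibitem{AGHMS} M.~Alfaro, H.~Garcke, D.~Hilhorst, H.~Matano, and R.~Sch\"atzle.
Motion by anisotropic mean curvature as sharp interface limit of an
inhomogeneous and anisotropic Allen--Cahn equation. arXiv:0906.1331.

\bibitem{AFP} L.~Ambrosio, N.~Fusco, and D.~Pallara. \emph{Functions of Bounded
Variation and Free Discontinuity Problems}. Oxford University Press, 2000.

\bibitem{ADMS} C.~A.~Antonini, A.~De Rosa, M.~Morini, and S.~Stuvard. Elliptic
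regularization for anisotropic mean curvature flow. arXiv:2611.27789.

\bibitem{CNP} M.~Cicalese, Y.~Nagase, and G.~Pisante. The Gibbs--Thomson
relation for non homogeneous anisotropic phase transitions.
\emph{Adv. Calc. Var.} 3:321--344, 2010.

\bibitem{DM} R.~J.~DiPerna and A.~J.~Majda. Oscillations and concentrations in
weak solutions of the incompressible fluid equations.
\emph{Comm. Math. Phys.} 108:667--689, 1987.

\bibitem{Dz} G.~Dziuk. Discrete anisotropic curve shortening flow.
\emph{SIAM J. Numer. Anal.} 36:1808--1830, 1999.

\bibitem{EP} C.~Elbar and A.~Poiatti. Weak solutions and sharp interface limit
of the anisotropic Cahn--Hilliard equation with disparate mobility and
inhomogeneous potential. arXiv:2502.11849.

\bibitem{ES} C.~M.~Elliott and R.~Sch\"atzle. The limit of the anisotropic
double-obstacle Allen--Cahn equation.
\emph{Proc. Roy. Soc. Edinburgh Sect. A} 126:1217--1234, 1996.

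\bibitem{FHLS} J.~Fischer, S.~Hensel, T.~Laux, and T.~M.~Simon. The local
structure of the energy landscape in multiphase mean curvature flow:
Weak-strong uniqueness and stability of evolutions. arXiv:2003.05478.

\bibitem{GMS} L.~Ganedi, A.~Marveggio, and K.~Stinson. Convergence of a
heterogeneous Allen--Cahn equation to weighted mean curvature flow.
arXiv:2412.02567.

\bibitem{GK} H.~Garcke and C.~Kraus. An anisotropic, inhomogeneous, elastically
modified Gibbs--Thomson law as singular limit of a diffuse interface model.
Preprint 30/2009, Universit\"at Regensburg.

\bibitem{HL} S.~Hensel and T.~Laux. A new varifold solution concept for mean
curvature flow: Convergence of the Allen--Cahn equation and weak-strong
uniqueness. arXiv:2109.04233.

\bibitem{Hu} J.~E.~Hutchinson. Second fundamental form for varifolds and the
existence of surfaces minimising curvature.
\emph{Indiana Univ. Math. J.} 35:45--71, 1986.

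\bibitem{JS} R.~L.~Jerrard and D.~Smets. On the motion of a curve by its
binormal curvature. \emph{J. Eur. Math. Soc.} 17:1487--1515, 2015.

\bibitem{Kyoto} T.~Laux. A gradient-flow approach for the convergence of the
anisotropic Allen--Cahn equation. \emph{RIMS K\^oky\^uroku} 2172, 2020.

\bibitem{Notes} T.~Laux. Distributional solutions to mean curvature flow.
arXiv:2108.08347.

\bibitem{LaSi} T.~Laux and T.~M.~Simon. Convergence of the Allen--Cahn equation
to multiphase mean curvature flow.
\emph{Comm. Pure Appl. Math.} 71:1597--1647, 2018.

\bibitem{LSU} T.~Laux, K.~Stinson, and C.~Ullrich. Diffuse-interface
approximation and weak-strong uniqueness of anisotropic mean curvature flow.
\emph{European J. Appl. Math.}, doi:10.1017/S0956792524000226. Numbering refers
to the December 2022 preprint, arXiv:2212.11939.

\bibitem{LM} S.~Luckhaus and L.~Modica. The Gibbs--Thompson relation within the
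gradient theory of phase transitions.
\emph{Arch. Rational Mech. Anal.} 107:71--83, 1989.

\bibitem{LuSt} S.~Luckhaus and T.~Sturzenhecker. Implicit time discretization
for the mean curvature flow equation.
\emph{Calc. Var. Partial Differential Equations} 3:253--271, 1995.

\bibitem{Mo} L.~Modica. The gradient theory of phase transitions and the minimal
interface criterion. \emph{Arch. Rational Mech. Anal.} 98:123--142, 1987.

\bibitem{MR} L.~Mugnai and M.~R\"oger. The Allen--Cahn action functional in
higher dimensions. \emph{Interfaces Free Bound.} 10:45--78, 2008.

\bibitem{Re} Yu.~G.~Reshetnyak. Weak convergence of completely additive vector
functions on a set. \emph{Siberian Math. J.} 9:1039--1045, 1968.

\end{thebibliography}
\end{document}
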